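\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[A determinant proof of the strong Lefschetz property]
{On a determinant proof of the strong Lefschetz property for a class of
Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gasanova, Lundqvist, and Nicklasson proved that certain algebras, defined by
monomials and one binomial, are Gorenstein and have the strong Lefschetz
property. We give a short, self-contained proof in which both properties follow
from one determinant in each degree. In particular, we recover the strong
Lefschetz property for the codimension three Gorenstein algebras associated to
numerical semigroups.
\end{abstract}
\maketitle

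\section{Introduction}

A standard graded Artinian algebra $A$ has the strong Lefschetz property (SLP)
if, for some linear form $L$, all the maps $L^k\colon A_i\to A_{i+k}$ have
maximal rank. Such an $L$ is a strong Lefschetz element, and asking this only
for $k=1$ gives the weak Lefschetz property (WLP). Stanley \cite{stanley} showed
that monomial complete intersections have the SLP in characteristic zero. Much
work has since gone into finding other Gorenstein algebras that do, see
\cite{book}.

One source of such algebras is the Ap\'ery set of a numerical semigroup.
Guerrieri \cite{guerrieri} determined their defining ideals in codimension
three, and Mir\'o-Roig and Tran \cite{MT1,MT2} obtained the WLP in many cases.
Gasanova, Lundqvist, and Nicklasson \cite[Theorem 2]{GLN} then proved that a
larger class, in any number of variables, is Gorenstein and has the SLP. Their
proof has two halves. For the Gorenstein property, the ideal is identified, by
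means of the division algorithm, with a colon ideal of a complete intersection.
For the SLP, its initial ideal is computed and, after four boundary cases,
decomposed into two monomial complete intersections. The Hilbert functions of
these are compared, and Wiebe's theorem \cite{wiebe} transfers the SLP back to
the original algebra.

In this paper we prove their theorem in full generality by a single argument.
We write down a set of monomials that spans the algebra and a linear functional
$\lambda$ that vanishes on the ideal, and we show that the matrices
$(\lambda(fg\ell^{k}))$ on this set are invertible. This gives a basis, the
Gorenstein property, and the SLP at the same time. No Gr\"obner basis, colon
ideal, or inequality between Hilbert functions is needed, and the boundary cases
are covered by the general one. The only input is Stanley's theorem, which is
also used in \cite{GLN}, and we include a proof of it.

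Several ingredients come from earlier work. The splitting of the monomials into
two parts, with the resulting block triangular shape, is from \cite{GLN}. In
three variables, $\lambda$ is the Macaulay dual generator found in
\cite[Proposition 3.1]{MT1}, where it is identified once the Gorenstein property
is known. Our matrices are the higher Hessians of \cite{MW}, evaluated at a
point. Letting a parameter tend to zero is a familiar device, see
\cite{AHK,blowup,wiebe}. What we add is to apply it to the bilinear form on a
mere spanning set, so that nothing about the structure of the algebra has to be
proved in advance.

Section~\ref{sec:matrix} puts Stanley's theorem in the form we need.
Section~\ref{sec:gor} contains the proof of the theorem, and
Section~\ref{sec:semigroups} the application to numerical semigroups.

We end with the notation. Throughout, $\Bbbk$ is a field of characteristic zero,
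$R=\Bbbk[x_1,\ldots,x_n]$, and $\ell=x_1+\cdots+x_n$. For a Laurent monomial
$w$, we write $[w]\,p$ for the coefficient of $w$ in $p$, and $D(w)$ for the set
of monomials $f\in R$ with $w/f\in R$. Thus $D(w)$ is empty when $w$ has a
negative exponent. A subscript $i$ selects the elements of degree $i$, and the
empty matrix counts as invertible.

\section{A matrix attached to a monomial}\label{sec:matrix}

To prove the SLP for $A=A_0\oplus\cdots\oplus A_s$, it is enough to show that
$L^{s-2i}\colon A_i\to A_{s-i}$ is bijective for $0\le i\le s/2$. Indeed, a map
$L^k\colon A_i\to A_{i+k}$ with $i+k\le s$ is the first factor of one of these
bijections if $2i+k\le s$, and the last factor of one otherwise.

The next lemma is therefore Stanley's theorem. The proof is the known
$\mathfrak{sl}_2$ argument \cite{proctor,watanabe}.

\begin{lemma}\label{lem:stanley}
For a Laurent monomial $w$ of degree $e$ and an integer $i\le e/2$, the matrix
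\[
H_i(w)=\big([w]\,fg\,\ell^{e-2i}\big)_{f,g\in D_i(w)}
\]
is invertible.
\end{lemma}

\begin{proof}
The matrix is empty unless $w=x_1^{e_1}\cdots x_n^{e_n}\in R$ and $i\ge0$. Put
$r=e-2i$ and $M=R/(x_1^{e_1+1},\ldots,x_n^{e_n+1})$. Then $H_i(w)$ represents
$\ell^r\colon M_i\to M_{e-i}$ in the bases $\{f\}$ and $\{w/g\}$. We show that
this map is injective by induction on $i$.

Define a linear map $\partial$ on $M$ by
$\partial f=\sum_j b_j(e_j+1-b_j)\,f/x_j$ for
$f=x_1^{b_1}\cdots x_n^{b_n}\in D(w)$. Since
$(b_j+1)(e_j-b_j)-b_j(e_j+1-b_j)=e_j-2b_j$, we have
$\partial(\ell p)=\ell\,\partial p+(e-2\deg p)\,p$ for homogeneous $p$.
Iterating, we get
\[
\partial(\ell^kp)=\ell^k\,\partial p+k(r+1-k)\,\ell^{k-1}p
\qquad (p\in M_i,\ k\ge1).
\]
Suppose that $\ell^rp=0$. Taking $k=r+2$ gives $\ell^{r+2}\partial p=0$, so
$\partial p=0$ by the induction hypothesis, or trivially if $i=0$. For
$1\le k\le r$, the formula now shows that $\ell^kp=0$ implies $\ell^{k-1}p=0$.
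Hence $p=0$.
\end{proof}

\section{A determinant argument for a class of Gorenstein algebras}
\label{sec:gor}

We can now prove \cite[Theorem 2]{GLN}, and name a Lefschetz element.

\begin{theorem}\label{thm:main}
Take integers $0\le\alpha_j\le d_j$, for $j=1,\ldots,n$, with
$d_1=\alpha_2+\cdots+\alpha_n>0$. For a nonzero $c\in\Bbbk$, put
\[
K_c=(x_1^{d_1}+c\,x_2^{\alpha_2}\cdots x_n^{\alpha_n},\,x_2^{d_2},\ldots,x_n^{d_n})
+x_1^{d_1-\alpha_1}(x_2^{d_2-\alpha_2},\ldots,x_n^{d_n-\alpha_n}).
\]
If $K_c\ne R$, then $A=R/K_c$ is an Artinian Gorenstein algebra with the SLP.
More precisely, $tx_1+x_2+\cdots+x_n$ is a strong Lefschetz element for all but
finitely many $t\in\Bbbk$.
\end{theorem}

The statement in \cite{GLN} also allows $d_1=0$, where there is nothing to
prove. In that case $K_c=(1+c,x_2^{d_2},\ldots,x_n^{d_n})$, so either $K_c=R$,
or $R/K_c$ is a non-Artinian complete intersection on which every power of $x_1$
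acts injectively.

\begin{proof}
Write $x=x_1$, $d=d_1$, $a=d_1-\alpha_1$, and
$u=x_2^{\alpha_2}\cdots x_n^{\alpha_n}$. For $t\neq0$, the substitution
$x\mapsto x/t$ takes $K_c$ to $K_{ct^d}$ and $tx+x_2+\cdots+x_n$ to $\ell$.
Since $\Bbbk$ is infinite, it suffices to prove that, for all but finitely many
$c$, the algebra $A$ is Gorenstein with strong Lefschetz element $\ell$. Put
\[
w=x^{a-1}\prod_{j\ge2}x_j^{d_j-1},\qquad
v=x^{d-a-1}\prod_{j\ge2}x_j^{d_j-\alpha_j-1},\qquad s=\deg w.
\]
Then $x^{2a}v=wx^d/u$, and $\deg v=s-2a$ because $\deg u=d$.

\smallskip
\emph{A spanning set.} Let $B=D(w)\sqcup x^aD(v)$. As $x^d=-cu$ in $A$, the
monomials with $x$-exponent less than $d$ span $A$. Such a monomial is either in
$B$ or divisible by some $x_j^{d_j}$ or $x^ax_j^{d_j-\alpha_j}$ with $j\ge2$.
Hence $B_i$ spans $A_i$. The involutions $f\mapsto w/f$ and
$x^af\mapsto x^av/f$ show that $|B_i|=|B_{s-i}|$. In particular, $A_i=0$ for
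$i>s$.

\smallskip
\emph{A functional.} For $p\in R$, define
\[
\lambda(p)=\sum_{k\ge0}(-c)^k\,[w]\,\frac{p\,u^k}{x^{kd}}
=[w]\,p-c\,[x^{2a}v]\,p+c^2(\cdots).
\]
The sum is finite, since $d>0$. We claim that $\lambda$ vanishes on $K_c$. If
$p=(x^d+cu)q$, the sum telescopes to $[w]\,x^dq$, which is zero since $a-1<d$.
If $p$ is a multiple of $x_j^{d_j}$ or of $x^ax_j^{d_j-\alpha_j}$ with $j\ge2$,
then $[w]\,p=0$. Moreover, $pu^k$ is a multiple of $x_j^{d_j}$ for $k\ge1$, so
the other terms vanish too. Thus $\lambda$ is a functional on $A$.

\smallskip
\emph{The determinant.} For $0\le i\le s/2$, consider the matrix
\[
G_i=\big(\lambda(fg\,\ell^{s-2i})\big)_{f,g\in B_i},
\]
with $D_i(w)$ listed first, and view its entries as polynomials in $c$. If $f$
and $g$ both lie in $D(w)$, the constant term of the entry is the corresponding
entry of $H_i(w)$. Otherwise $x^a$ divides $fg$, and the constant term is zero.
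If $f=x^af'$ and $g=x^ag'$, the coefficient of $-c$ is
$[v]\,f'g'\ell^{s-2i}$, which is the corresponding entry of $H_{i-a}(v)$. So if
we divide the rows indexed by $x^aD(v)$ by $-c$ and then set $c=0$, we obtain
\[
\begin{pmatrix}H_i(w)&0\\ *&H_{i-a}(v)\end{pmatrix}.
\]
This matrix is invertible by Lemma~\ref{lem:stanley}. Hence $\det G_i$ is a
nonzero polynomial in $c$, and for all but finitely many $c$ every $G_i$ is
invertible.

\smallskip
\emph{Conclusion.} Fix such a $c$. As $G_i$ is invertible, $B_i$ is linearly
independent in $A_i$, and $\ell^{s-2i}B_i$ is linearly independent in $A_{s-i}$.
Both spaces have dimension at most $|B_i|$, so both sets are bases. Therefore
$\ell^{s-2i}\colon A_i\to A_{s-i}$ is bijective, and $\ell$ is a strong
Lefschetz element. In these bases, $G_i$ is the matrix of the pairing
$A_i\times A_{s-i}\to\Bbbk$ given by $(p,q)\mapsto\lambda(pq)$, so this pairing
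is perfect. It follows that no nonzero form of degree less than $s$ lies in the
socle. The socle is thus $A_s\cong A_0=\Bbbk$, and $A$ is Gorenstein.
\end{proof}

\begin{ex}
Let $K_c=(x^2+cyz,y^3,z^3,xy^2,xz^2)$. Here $a=1$, $w=y^2z^2$, and $v=yz$. The
nonzero values of $\lambda$ on monomials are $\lambda(y^2z^2)=1$,
$\lambda(x^2yz)=-c$, and $\lambda(x^4)=c^2$. On $B_1=\{y,z,x\}$, the matrix
$G_1$ and the block triangular matrix obtained from it are
\[
\begin{pmatrix}1&2-c&-2c\\2-c&1&-2c\\-2c&-2c&c^2-2c\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&2&0\\2&1&0\\2&2&2\end{pmatrix}.
\]
We have $\det G_1=c(1-c)(c^2+3c+6)$. Thus $x+y+z$ is not a strong Lefschetz
element when $c=1$, which shows why $x$ has to be rescaled.
\end{ex}

\begin{rmk}
Two extreme cases of Theorem~\ref{thm:main} also fall under general results. For
$\alpha_1=0$, the algebra is a simple extension of a monomial complete
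intersection, as studied by Herzog and Popescu \cite{HP}. For
$\alpha_1=d_1-1\geq 1$ and $\alpha_j<d_j$, it is a cohomological blow up in the
sense of \cite{blowup}.
\end{rmk}

\section{Algebras coming from numerical semigroups}\label{sec:semigroups}

Let $S$ be a numerical semigroup with least positive element $m$, and let
$\Bbbk[S]\subseteq\Bbbk[T]$ be its semigroup ring. The algebra $A$ of the
Ap\'ery set of $S$ is the associated graded ring of $\Bbbk[S]/(T^m)$ with
respect to its maximal ideal. Suppose that $A$ is Gorenstein of codimension
three. By \cite[Section 4 and Theorem 5.6]{guerrieri}, either $A$ is a monomial
complete intersection, or it is defined by an ideal
\[
(x^{d_1}-y^{\alpha_2}z^{\alpha_3},\ y^{d_2},\ z^{d_3},\
x^{d_1-\alpha_1}y^{d_2-\alpha_2},\ x^{d_1-\alpha_1}z^{d_3-\alpha_3})
\]
with $0\le\alpha_j<d_j$ and $d_1=\alpha_2+\alpha_3$. The non-monomial complete
intersections correspond to $\alpha_1=0$, where the last two generators are
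redundant. Lemma~\ref{lem:stanley} applies in the first case, and
Theorem~\ref{thm:main} with $n=3$ and $c=-1$ in the second. This gives
\cite[Corollary 2]{GLN}.

\begin{corollary}
If the algebra of the Ap\'ery set of a numerical semigroup is Gorenstein of
codimension three, then it has the SLP.
\end{corollary}

\end{document}
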